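\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[2D micropolar equations with a no-slip wall]
{On the no-slip problem for the 2D micropolar equations
without angular viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Micropolar fluids, no-slip condition, continuation criterion}
\subjclass[2020]{35Q35, 76D03}

\begin{document}

\begin{abstract}
Liu and Wang stated that the 2D micropolar equations without angular
viscosity have a unique global strong solution in a smooth bounded domain,
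for data of any size in $H^2\times W^{1,4}$. We do not prove this theorem at
full strength. Their $L^\infty$ bound for the micro-rotation requires a
Stokes constant to be independent of the Lebesgue exponent. We show by an
explicit example that it is not, and we have not closed this gap in general.
We give a shorter proof of the remaining steps: for all data there is a
global weak solution, which is the unique strong solution for as long as the
micro-rotation belongs to $L^1_tL^\infty_x$. We then obtain the full
conclusion for arbitrary data when the micro-rotation viscosity is small or
the kinematic viscosity is large, depending on the data, and for small data
with arbitrary positive viscosities.
\end{abstract}
\maketitle

\section{Introduction and main results}

Eringen's micropolar model \cite{Er} describes a fluid whose particles carry
an angular velocity of their own. We consider its planar version with the
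angular viscosity set to zero,
\begin{equation}\label{eq}
\begin{cases}
u_t-(\nu+\kappa)\Delta u+u\cdot\nabla u+\nabla\pi=-2\kappa\nabla^\perp w,\\
w_t+u\cdot\nabla w+4\kappa w=2\kappa\omega,\\
\dv u=0,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^2$ with smooth boundary, subject to
\begin{equation}\label{data}
u|_{\p\Omega}=0,\qquad (u,w)|_{t=0}=(u_0,w_0).
\end{equation}
Here $u$ is the velocity, $w$ the micro-rotation,
$\nabla^\perp=(-\p_2,\p_1)$, and $\omega=\curl u=\nabla^\perp\cdot u$. The
kinematic viscosity $\nu$ and the micro-rotation viscosity $\kappa$ are
positive.

The fully viscous model is treated in \cite{Lu}, and the model with angular
viscosity alone in \cite{JLWY}. For \eqref{eq} in the whole plane, Dong and
Zhang \cite{DZ} proved global regularity by means of the parabolic equation
for $\omega-\frac{2\kappa}{\nu+\kappa}w$. A global result under slip
conditions is described in \cite[Section 2]{LLZ}, and three-dimensional
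strips are studied in \cite{Zh}.

The no-slip condition gives no boundary value for the quantity of Dong and
Zhang. Liu and Wang \cite{LW} instead subtract from $u$ a stationary Stokes
flow driven by $\nabla^\perp w$. Their Theorem 1.1 asserts that, for
compatible data $u_0\in H^2$ and $w_0\in W^{1,4}$, the problem
\eqref{eq}--\eqref{data} has a unique solution with
\begin{equation}\label{class}
u\in L^\infty(0,T;H^1_0)\cap L^2(0,T;W^{2,4}),\qquad
w\in L^\infty(0,T;W^{1,4})
\end{equation}
for every $T>0$. Wang, Xu and Liu \cite{WXL} use the same decomposition for
the magneto-micropolar system and drop the higher compatibility condition.
The result of \cite{LW} is also used in \cite{WZ}.

One step of \cite{LW} is not justified. The proof of Proposition 3.3 there
bounds $\|w\|_{L^q}$ by Gronwall's inequality and then lets $q\to\infty$,
taking the constant in the exponential to be independent of $q$. That
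constant contains the constant of the Stokes estimate \cite[(3.4)]{LW}.
Lemma \ref{example} below shows that the latter grows at least linearly in
$q$, in every domain, even if only the vorticity is estimated. The argument
therefore gives no $L^\infty$ bound, and the estimate of $\nabla w$ in
\cite{LW} depends on that bound. These comments concern the arXiv text of
\cite{LW}. We have not checked the corresponding step in the journal version
or in \cite{WXL}, and we do not claim that the theorem is false.

We prove the following two results. Let $V$ be the space of divergence-free
fields in $H^1_0(\Omega)$.

\begin{theorem}\label{T1}
Let $u_0\in V\cap H^2(\Omega)$ and $w_0\in W^{1,4}(\Omega)$. There is
$T^*\in(0,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] For every $T<T^*$, the problem \eqref{eq}--\eqref{data} has
exactly one solution in the class \eqref{class}.
\item[(ii)] If $T^*<\infty$, then
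\[
\int_0^{T^*}\|w\|_{L^\infty(\Omega)}\,dt=\infty
\quad\text{and}\quad
\int_0^{T^*}\|\omega\|_{L^\infty(\p\Omega)}\,dt=\infty .
\]
\item[(iii)] The solution extends to a global weak solution with
$u\in L^\infty(0,T;W^{1,4}_0)$ and $w\in L^\infty(0,T;L^q)$ for all finite
$T$ and $q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
In Theorem \ref{T1}, put
\[
k=\frac{\kappa}{\nu+\kappa},\qquad
R=\frac{\|u_0\|_{H^2}+\|w_0\|_{W^{1,4}}}{\nu+\kappa}.
\]
\begin{enumerate}
\item[(a)] For every $R_0>0$ there is $k_0=k_0(\Omega,R_0)>0$ such that
$T^*=\infty$ whenever $R\le R_0$ and $k\le k_0$.
\item[(b)] For every $k\in(0,1)$ there is $R_1=R_1(\Omega,k)>0$ such that
$T^*=\infty$ whenever $R\le R_1$.
\end{enumerate}
\end{theorem}

Part (a) applies to any given data if $\kappa$ is small enough with $\nu$
fixed, or if $\nu$ is large enough with $\kappa$ fixed. The theorem of
\cite{LW} asserts $T^*=\infty$ with no restriction on $k$ and $R$. This is
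the part that we leave unproved.

We keep the decomposition of Liu and Wang, together with their use of the
identity $u\cdot\nabla w=\dv(uw)$. They estimate the remainder in $H^1$, then
$w$ in $L^q$, then the remainder in $W^{2,q}$. We replace these three steps
by one Gronwall inequality, obtained by applying maximal regularity directly
after the energy estimate. A contraction replaces their mollification and
Schauder argument, and no further compatibility condition is needed. The
gradient of $w$ is handled, as in \cite{LW}, by a logarithmic inequality of
Beale--Kato--Majda type \cite{BKM}. Theorem \ref{T2} comes from the damping
term $4\kappa w$.

Section \ref{prel} contains the linear estimates and the example. Section
\ref{apriori} gives the a priori bounds, and Section \ref{proofs} proves the
two theorems.

\section{Preliminaries}\label{prel}

We write $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$ for the norms of $L^q(\Omega)$
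and $W^{m,q}(\Omega)$, with $\|f\|_{1,4}=\|f\|_4+\|\nabla f\|_4$. The $L^2$
product is $(\cdot,\cdot)$, and $d(x)=\operatorname{dist}(x,\p\Omega)$. We
give $V$ the product $(\nabla v,\nabla z)=(\curl v,\curl z)$. Besides the
Sobolev and Poincar\'e inequalities we use
\begin{equation}\label{GN}
\|v\|_4^2\le C\|v\|_2\|\nabla v\|_2\quad(v\in V),\qquad
\|f\|_\infty^2\le C\|f\|_4\|f\|_{1,4}.
\end{equation}

We quote three classical linear results.

\begin{lemma}[{\cite[Section IV.6]{Ga}}]\label{stokes}
Let $1<q<\infty$, $m\in\{-1,0\}$ and $f\in W^{m,q}$. The problem
$-\Delta v+\nabla p=f$, $\dv v=0$, $v|_{\p\Omega}=0$ has a unique solution
$v\in W^{m+2,q}$, and $\|v\|_{m+2,q}\le C(\Omega,q)\|f\|_{m,q}$.
\end{lemma}

Let $\mathbb P$ be the Helmholtz projection and $A=-\mathbb P\Delta$ the
Stokes operator on $L^4_\sigma$, with domain $D(A)=V\cap W^{2,4}$. Put
$E=(L^4_\sigma,D(A))_{1/2,2}$ and
\begin{gather*}
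X_T=H^1(0,T;L^4_\sigma)\cap L^2(0,T;D(A))\subset C([0,T];E),\\
\|g\|_{X_T}^2=\sup_{[0,T]}\|g\|_E^2
+\int_0^T\big(\|g_t\|_4^2+\|g\|_{2,4}^2\big)\,dt .
\end{gather*}

\begin{lemma}[\cite{GS}]\label{maxreg}
For $g_0\in E$ and $f\in L^2(0,T;L^4)$, the problem $g_t+Ag=\mathbb Pf$,
$g(0)=g_0$ has a unique solution in $X_T$, and
\[
\|g\|_{X_T}^2\le C\Big(\|g_0\|_E^2+\int_0^T\|f\|_4^2\,dt\Big),
\]
where $C$ depends only on $\Omega$.
\end{lemma}

We have continuous embeddings $V\cap H^2\subset E\subset W^{1,4}_0$. For the
first, note that $Ae^{-tA}g_0=e^{-tA}Ag_0$ lies in $L^2(0,\infty;V)$ by the
energy identity. The second follows from
$(L^4,W^{2,4})_{1/2,2}=B^1_{4,2}\subset W^{1,4}$ and the density of $D(A)$
in $E$.

\begin{lemma}[{\cite{Kr}; see also \cite[Chapter 4]{GGS}}]\label{green}
The Green function $\Gamma(x,y)$ of $\Delta^2$ on $H^2_0(\Omega)$ satisfies
\[
|\nabla_x^2\nabla_y\Gamma(x,y)|\le C|x-y|^{-1},\qquad
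|\nabla_x^2\nabla_y^2\Gamma(x,y)|\le C|x-y|^{-2}.
\]
\end{lemma}

The transport equation is solved by characteristics.

\begin{lemma}\label{transport}
Let $a\ge0$, $v\in L^2(0,T;D(A))$, $f\in L^2(0,T;W^{1,4})$ and
$w_0\in W^{1,4}$. The problem $w_t+v\cdot\nabla w+aw=f$, $w(0)=w_0$ has a
unique solution in $L^\infty(0,T;W^{1,4})$. It belongs to
$C([0,T];W^{1,4})$, and for $2\le q\le\infty$
\begin{align*}
\tfrac{d}{dt}\|w\|_q+a\|w\|_q&\le\|f\|_q,\\
\tfrac{d}{dt}\|\nabla w\|_4+a\|\nabla w\|_4
&\le\|\nabla v\|_\infty\|\nabla w\|_4+\|\nabla f\|_4 .
\end{align*}
\end{lemma}

\begin{proof}
Since $W^{2,4}\subset C^1(\overline\Omega)$, the flow of $v$ consists of
area-preserving $C^1$ diffeomorphisms of $\overline\Omega$. Along the flow,
$w$ and $z=\nabla w$ solve the linear ordinary differential equations
$\dot w+aw=f$ and $\dot z+az=-(\nabla v)^{\mathsf T}z+\nabla f$. Solve these
and take norms.
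\end{proof}

For $w\in L^2$, let $Sw\in V$ be the solution of the Stokes problem with
force $-\nabla^\perp w$. Equivalently,
\begin{equation}\label{Sdef}
(\curl Sw,\curl z)=(w,\curl z)\qquad\text{for all }z\in V.
\end{equation}
Up to a constant factor this is the auxiliary field of \cite{LW}. By Lemma
\ref{stokes},
\begin{equation}\label{Sq}
\|Sw\|_{1,q}\le C_q\|w\|_q\quad(2\le q<\infty),\qquad
\|Sw\|_{2,4}\le C\|w\|_{1,4}.
\end{equation}
By \eqref{Sdef}, the operator
\[
Pw=w-\curl Sw
\]
is the orthogonal projection of $L^2$ onto $(\curl V)^\perp$. Its range
consists of harmonic functions, because $\curl V\supset\Delta C_c^\infty$,
and it is bounded on $L^4$ and $W^{1,4}$ by \eqref{Sq}. In a simply connected
domain $P$ is the harmonic Bergman projection; see \cite{LM} for its role in
the vorticity formulation.

In the next lemma, \eqref{Sdiv} and \eqref{Slog} are known and are quoted in
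\cite{LW}. Estimate \eqref{Pgain} is of a kind familiar for Bergman
projections (compare \cite{Li}) and is used only for Theorem \ref{T2}(b).

\begin{lemma}\label{S}
For vector fields $F\in W^{1,4}_0$ and functions $w\in W^{1,4}$ and $f$ with
$f/d\in L^4$,
\begin{align}
\|S\dv F\|_4&\le C\|F\|_4,\label{Sdiv}\\
\|\nabla Sw\|_\infty&\le C(1+\|w\|_\infty)\log(e+\|\nabla w\|_4),
\label{Slog}\\
\|Pf\|_{1,4}&\le C\|f/d\|_4 .\label{Pgain}
\end{align}
\end{lemma}

\begin{proof}
Let $z$ solve the Stokes problem with a smooth force $\phi$. By \eqref{Sdef}
and Lemma \ref{stokes},
\[
(S\dv F,\phi)=(\dv F,\curl z)=-(F,\nabla\curl z)\le C\|F\|_4\|\phi\|_{4/3}.
\]
This gives \eqref{Sdiv}.

Every field in $V$ has a stream function that is constant on each boundary
component and has zero normal derivative. The field is orthogonal to
$\nabla^\perp H^2_0$ exactly when this function is biharmonic. Such fields
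therefore form a finite-dimensional subspace of $C^\infty(\overline\Omega)$,
and the component of $Sw$ in that subspace has $C^1$ norm at most $C\|w\|_2$.
The other component is $\nabla^\perp\psi$, where $\psi\in H^2_0$ and
$\Delta^2\psi=\Delta w$. Thus
\[
\nabla^2\psi(x)=-\int_\Omega\nabla_x^2\nabla_y\Gamma(x,y)\cdot\nabla w(y)\,dy .
\]
For $0<r\le1$, split the integral with a cutoff that equals $1$ on $B(x,r)$,
vanishes outside $B(x,2r)$ and has gradient at most $C/r$. Apply H\"older's
inequality to the inner part. Integrate the outer part by parts; there is no
boundary term, since $\nabla_y\Gamma=0$ for $y\in\p\Omega$. Lemma \ref{green}
gives
\[
|\nabla^2\psi(x)|\le Cr^{1/2}\|\nabla w\|_4+C\|w\|_\infty\log(e/r),
\]
and the choice $r=(e+\|\nabla w\|_4)^{-2}$ proves \eqref{Slog}.

Finally, take a radial $\eta\in C_c^\infty(B(0,1/2))$ with integral $1$ and
set
\[
\tilde f(x)=\int_\Omega d(y)^{-2}\,\eta\Big(\frac{x-y}{d(y)}\Big)f(y)\,dy .
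\]
Then
\[
|\tilde f(x)|+|\nabla\tilde f(x)|
\le C\int_{|x-y|<d(y)/2}d(y)^{-2}\,\frac{|f(y)|}{d(y)}\,dy .
\]
In this region $d(x)$ and $d(y)$ are comparable, so the kernel $d(y)^{-2}$
has bounded integrals in each variable. Schur's test gives
$\|\tilde f\|_{1,4}\le C\|f/d\|_4$. By the mean value property, $f-\tilde f$
is orthogonal to every harmonic function in $L^2$. Hence $Pf=P\tilde f$, and
\eqref{Pgain} follows.
\end{proof}

We now show that one cannot let $q\to\infty$ in \eqref{Sq}.

\begin{lemma}\label{example}
There are $w\in L^\infty(\Omega)$ and $c>0$ such that $\|\curl Sw\|_q\ge cq$
for all large $q$.
\end{lemma}

\begin{proof}
Choose $x_0\in\p\Omega$ so that $\Omega$ lies on one side of a line through
$x_0$, and choose $\rho\in C^\infty(\overline\Omega)$ equal to $d$ near
$\p\Omega$. Put
\[
\ell=\log|x-x_0|,\qquad \psi=\tfrac12\rho^2\ell,\qquad w=\Delta\psi-\ell .
\]
Since $\ell$ is harmonic,
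\[
w=(|\nabla\rho|^2-1+\rho\Delta\rho)\,\ell+2\rho\,\nabla\rho\cdot\nabla\ell .
\]
Both $\rho$ and $|\nabla\rho|^2-1$ are $O(|x-x_0|)$, so $w$ is bounded. The
field $v=\nabla^\perp\psi$ is continuous on $\overline\Omega$, vanishes on
$\p\Omega$ and satisfies $|\nabla v|\le C(1+|\ell|)$, so $v\in V$. The angle
$\theta=\arg(x-x_0)$ is single-valued in $\Omega$, and
$\nabla\theta=\nabla^\perp\ell$. Therefore
$-\Delta v+\nabla\theta=-\nabla^\perp w$, which means that $v=Sw$ and
$\curl Sw=w+\ell$. It remains to note that
$\|\ell\|_q\ge q\,|\Omega\cap B(x_0,e^{-q})|^{1/q}\ge c'q$.
\end{proof}

\section{A priori estimates}\label{apriori}

Put $\mu=\nu+\kappa$. Replacing $(u,w)(x,t)$ by $\mu^{-1}(u,w)(x,t/\mu)$, we
assume from now on that
\[
\nu+\kappa=1,\qquad k=\kappa\in(0,1),\qquad R=\|u_0\|_{2,2}+\|w_0\|_{1,4}.
\]
Constants $C$ depend only on $\Omega$ and on an upper bound for
$(1-\kappa)^{-1}$. In particular they are uniform for $\kappa\le1/2$.

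To construct weak solutions at the same time, we allow a truncated source in
the equation for $w$:
\begin{equation}\label{trunc}
\begin{cases}
u_t+Au=-\mathbb P(u\cdot\nabla u+2\kappa\nabla^\perp w),\\
w_t+u\cdot\nabla w+4\kappa w=2\kappa\chi_n(\omega),
\end{cases}
\end{equation}
where $\chi_n(s)=\max\{-n,\min\{s,n\}\}$ and $1\le n\le\infty$. The case
$n=\infty$ is \eqref{eq}. This section uses only $|\chi_n(s)|\le|s|$ and
$|\chi_n'|\le1$, so all its bounds are independent of $n$.

\begin{definition}
A \emph{strong solution} on $[0,T]$ is a pair $u\in X_T$,
$w\in C([0,T];W^{1,4})$ satisfying \eqref{trunc} and \eqref{data}. A
\emph{weak solution} is a pair $u\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$,
$w\in L^\infty(0,T;L^2)$ satisfying \eqref{eq} and the initial condition in
the sense of distributions, with divergence-free test fields in the first
equation.
\end{definition}

For $n=\infty$, strong solutions are exactly the solutions in the class
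\eqref{class}. Indeed, in that class $\Delta u$, $u\cdot\nabla u$ and
$\nabla w$ lie in $L^2(0,T;L^4)$, hence so does $u_t$, and Lemma
\ref{transport} applies to $w$.

The aim of this section is the following proposition.

\begin{proposition}\label{main}
Let $(u,w)$ be a strong solution on $[0,T]$, where $T\le T_0<\infty$.
\begin{enumerate}
\item[(a)] For $2\le q<\infty$, the quantity
$\sup_{[0,T]}(\|u\|_{1,4}+\|w\|_q)+\|u_t\|_{L^2(0,T;L^4)}$ is bounded in
terms of $\Omega,\kappa,R,T_0$ and $q$.
\item[(b)] If either $\int_0^T\|w\|_\infty\,dt\le I$ or
$\int_0^T\|\omega\|_{L^\infty(\p\Omega)}\,dt\le I$, then
$\sup_{[0,T]}(\|u\|_E+\|w\|_{1,4})$ is bounded in terms of
$\Omega,\kappa,R,T_0$ and $I$.
\end{enumerate}
\end{proposition}

We carry an exponential weight, which matters only for Theorem \ref{T2}.
Write
\[
\hat f=e^{\sigma t}f,\qquad \sigma=c_0\kappa(1-\sqrt\kappa),
\]
where $c_0\in(0,1]$ is small and depends only on $\Omega$. Then
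$\kappa/C\le\sigma\le\kappa$.

\begin{lemma}\label{energy}
A strong solution satisfies
\[
\int_0^T\big(\|\nabla\hat u\|_2^2+\kappa\|\hat w\|_2^2\big)\,dt\le CR^2,
\qquad \int_0^T\|u\|_4^4\,dt\le CR^4 .
\]
\end{lemma}

\begin{proof}
Testing \eqref{trunc} with $(u,w)$ gives
\begin{align*}
\frac12\frac d{dt}\big(\|u\|_2^2+\|w\|_2^2\big)
+\|\nabla u\|_2^2+4\kappa\|w\|_2^2
&\le4\kappa\|\nabla u\|_2\|w\|_2\\
&\le\sqrt\kappa\big(\|\nabla u\|_2^2+4\kappa\|w\|_2^2\big).
\end{align*}
By Poincar\'e's inequality and the smallness of $c_0$,
\[
\frac d{dt}\big(\|\hat u\|_2^2+\|\hat w\|_2^2\big)
+(1-\sqrt\kappa)\big(\|\nabla\hat u\|_2^2+\kappa\|\hat w\|_2^2\big)\le0 .
\]
Integrate in time and use \eqref{GN}.
\end{proof}

Following \cite{LW}, we subtract the Stokes flow from $u$. Set
\[
g=u-2\kappa Sw,\qquad \gamma(t)=\|g(t)\|_{2,4},\qquad
G(t)=\|\hat g\|_{X_t}^2 .
\]
Here $g\in X_T$ by \eqref{Sq}, since $w_t\in L^2(0,T;L^4)$. The definitions
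and the Cauchy--Schwarz inequality give
\begin{gather}
\omega=\curl g+2\kappa\curl Sw=\curl g+2\kappa(w-Pw),\label{omega}\\
\int_0^t\gamma\,ds\le(2\sigma)^{-1/2}G(t)^{1/2}
\le C\kappa^{-1/2}G(t)^{1/2}.\label{L1}
\end{gather}

\begin{lemma}\label{g}
For $0\le t\le T$,
\begin{equation}\label{G1}
G(t)\le CR^2+C\int_0^t\big(\|u\|_4^4\,G+\|\nabla\hat u\|_2^2\|w\|_8^2\big)\,ds .
\end{equation}
Moreover, there is $b=b(\Omega,\kappa)\ge0$, equal to $0$ when $\kappa$ is
small in terms of $\Omega$, such that
\begin{equation}\label{G2}
G(T)\le CR^2\exp\big(Ce^{2bT}(R^2+R^4)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $ASw=-\mathbb P\nabla^\perp w$, we have $g_t+Ag=\mathbb Pf$ with
\[
f=-u\cdot\nabla g-2\kappa\,u\cdot\nabla Sw-2\kappa Sw_t .
\]
Write $w_t=-\dv(uw)+2\kappa(\chi_n(\omega)-2w)$. Then \eqref{Sq},
\eqref{Sdiv} and $\|u\|_8\le C\|\nabla u\|_2$ give
\begin{equation}\label{St}
\|u\cdot\nabla Sw\|_4+\|Sw_t\|_4
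\le C\|\nabla u\|_2\|w\|_8+C\kappa\big(\|\nabla u\|_2+\|w\|_2\big).
\end{equation}
By \eqref{GN}, for every $\varepsilon>0$,
\[
\|u\cdot\nabla\hat g\|_4^2\le C\|u\|_4^2\|\hat g\|_E\|\hat g\|_{2,4}
\le\varepsilon\|\hat g\|_{2,4}^2+C\varepsilon^{-1}\|u\|_4^4\,G .
\]
Apply Lemma \ref{maxreg} to
$\hat g_t+A\hat g=\mathbb P\hat f+\sigma\hat g$, noting that
$\|g(0)\|_E\le CR$. For small $c_0$ and $\varepsilon$, the terms
$\sigma^2\|\hat g\|_4^2$ and $\varepsilon\|\hat g\|_{2,4}^2$ are absorbed by
the left side. The last term of \eqref{St} contributes at most $CR^2$ by
Lemma \ref{energy}. This proves \eqref{G1}.

For $2\le q<\infty$, Lemma \ref{transport}, \eqref{omega} and \eqref{Sq} give
\[
\tfrac d{dt}\|w\|_q+4\kappa\|w\|_q\le C_q\kappa\gamma+C_q\kappa^2\|w\|_q ,
\]
with $C_q=C(\Omega,q)$. Put $b_q=\max\{0,C_q\kappa^2-4\kappa\}$. By
\eqref{L1},
\begin{equation}\label{wq}
\|w(t)\|_q\le C_q'\,e^{b_qt}\big(R+G(t)^{1/2}\big).
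\end{equation}
Take $b=b_8$ and insert \eqref{wq} into \eqref{G1}:
\[
R^2+G(t)\le CR^2
+Ce^{2bT}\int_0^t\big(\|u\|_4^4+\|\nabla\hat u\|_2^2\big)(R^2+G)\,ds .
\]
Gronwall's inequality and Lemma \ref{energy} yield \eqref{G2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Since $u=g+2\kappa Sw$, part (a) follows from \eqref{G2}, \eqref{wq},
\eqref{Sq} and \eqref{St}.

For (b), put $M=\|w\|_\infty$ and $Y=\|\nabla w\|_4$. Lemma \ref{transport},
\eqref{omega} and \eqref{Sq} give
\begin{align}
M'+4\kappa M&\le2\kappa\|\omega\|_\infty,\label{M}\\
Y'+4\kappa Y&\le\|\nabla u\|_\infty Y+C\kappa\gamma
+C\kappa^2\|w\|_{1,4}.\label{Y0}
\end{align}
As $S$ annihilates constants, Poincar\'e's inequality allows us to replace
$\|w\|_{1,4}$ by $Y$ in the second bound of \eqref{Sq}, and hence in
\eqref{Y0}:
\begin{equation}\label{Y}
Y'+4\kappa Y\le\|\nabla u\|_\infty Y+C\kappa\gamma+C\kappa^2Y .
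\end{equation}
By \eqref{Slog}, $\|\nabla u\|_\infty\le C\gamma+C(1+M)\log(e+Y)$. Therefore
\begin{equation}\label{logY}
\tfrac d{dt}\log(e+Y)\le C\gamma+C(1+M)\log(e+Y).
\end{equation}
If $\int_0^TM\,dt\le I$, this bounds $Y$, and then also
$\|u\|_E\le\|g\|_E+C\|w\|_{1,4}$.

For the other hypothesis, \eqref{omega} shows that
$\omega-\curl g-2\kappa w$ is harmonic. For almost every $t$ it lies in
$W^{1,4}\subset C(\overline\Omega)$, so the maximum principle gives
\[
\|\omega\|_\infty\le\|\omega\|_{L^\infty(\p\Omega)}+C\gamma+4\kappa M .
\]
Now \eqref{M} and Gronwall's inequality bound $M$, and the first case
applies.
\end{proof}

\begin{remark}
Without a hypothesis as in (b), estimate \eqref{Slog} bounds $M'$ only by the
right side of \eqref{logY}. The resulting system for $M$ and $\log(e+Y)$ is
quadratic and does not exclude blow-up. The cause is the term $Pw$ in
\eqref{omega}, which is absent in the whole plane. For the failure of
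$L^\infty$ bounds in other transport equations forced by singular integrals,
see Elgindi and Masmoudi \cite{EM}.
\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Existence.} Fix $n\le\infty$ and suppose that
$\|u_0\|_E+\|w_0\|_{1,4}\le r$. For $T\le1$ let
$B=\{v\in X_T:\|v\|_{X_T}\le N\}$. By weak compactness, $B$ is complete in
the metric of $L^2(0,T;V)$. Given $v\in B$, use Lemmas \ref{transport} and
\ref{maxreg} to solve, with data $(u_0,w_0)$,
\begin{align*}
w_t+v\cdot\nabla w+4\kappa w&=2\kappa\chi_n(\curl v),\\
u_t+Au&=-\mathbb P(v\cdot\nabla v+2\kappa\nabla^\perp w).
\end{align*}
Those lemmas give $\sup_{[0,T]}\|w\|_{1,4}\le Ce^{CN}(r+N)$ and
\[
\|u\|_{X_T}\le C_0r+C\sqrt T\big(N^2+e^{CN}(r+N)\big).
\]
Take $N=C_0r+1$. For small $T$, the map $v\mapsto u$ sends $B$ to itself.

Let $\delta$ denote differences corresponding to $v_1,v_2\in B$. The $L^2$
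energy estimates for the two linear equations give
\begin{align*}
\|\delta w\|_{L^\infty L^2}
&\le\int_0^T\big(\|\delta v\|_4\|\nabla w_2\|_4+2\|\nabla\delta v\|_2\big)\,dt
\le C(r)\sqrt T\,\|\delta v\|_{L^2V},\\
\|\delta u\|_{L^2V}
&\le C\|v_1\cdot\nabla\delta v+\delta v\cdot\nabla v_2\|_{L^1L^2}
+C\|\delta w\|_{L^2L^2}\\
&\le C(r)\sqrt T\,\|\delta v\|_{L^2V},
\end{align*}
where we used $\|v_1\|_\infty+\|\nabla v_2\|_4\le CN$. So the map is a
contraction for some $T=T(r)>0$, and its fixed point is a strong solution.

Repeating the construction gives a strong solution on an interval $[0,T_n)$,
where either $T_n=\infty$ or $\|u\|_E+\|w\|_{1,4}$ is unbounded. If
$T_n<\infty$, both integrals in Proposition \ref{main}(b) must therefore
diverge as $T\uparrow T_n$. With $T^*=T_\infty$, this proves (ii) and the
existence in (i). For finite $n$, Lemma \ref{transport} gives
$\|w(t)\|_\infty\le\|w_0\|_\infty+2nt$, so $T_n=\infty$.

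\smallskip
\textbf{Uniqueness.} Let $(u,w)$ be a strong solution of \eqref{eq} on
$[0,T]$. Let $(u_n,w_n)$ be a strong solution of \eqref{trunc} with the same
data, for some $n\le\infty$. Put
\[
U=u_n-u,\qquad W=w_n-w,\qquad e_n=\chi_n(\omega_n)-\omega_n .
\]
Subtract the equations and test with $(U,W)$. The transport terms with
velocity $u_n$ vanish, and we obtain
\begin{multline*}
\frac12\frac d{dt}\big(\|U\|_2^2+\|W\|_2^2\big)+\|\nabla U\|_2^2\\
\le\|\nabla u\|_\infty\|U\|_2^2
+\big(\|U\|_4\|\nabla w\|_4+4\|\nabla U\|_2+2\|e_n\|_2\big)\|W\|_2 .
\end{multline*}
Since $\|U\|_4\le C\|\nabla U\|_2$, the inequalities of Young and Gronwall
give
\begin{equation}\label{stab}
\sup_{[0,T]}\big(\|U\|_2^2+\|W\|_2^2\big)
\le C(u,w,T)\int_0^T\|e_n\|_2^2\,dt .
\end{equation}
For $n=\infty$ we have $e_n=0$, which completes (i).

\smallskip
\textbf{Global weak solutions.} For finite $n$ the solutions $(u_n,w_n)$ are
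global and obey Proposition \ref{main}(a) uniformly in $n$. By the
Aubin--Lions lemma and a diagonal argument, along a subsequence $u_n$
converges in $C([0,T];L^4)$ and weakly-$*$ in $L^\infty(0,T;W^{1,4}_0)$, and
$w_n$ converges weakly-$*$ in $L^\infty(0,T;L^q)$, for all finite $T$ and
$q\ge2$. The products $u_n\otimes u_n$ and $u_nw_n$ therefore pass to the
limit. Also $|e_n|\le\omega_n^2/n$, so $e_n\to0$ in $L^\infty(0,T;L^2)$. The
limit is a weak solution of \eqref{eq}--\eqref{data}. By \eqref{stab}, it
equals the strong solution on $[0,T^*)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We take $n=\infty$ and work on $[0,T^*)$. By Theorem \ref{T1}(ii), it is
enough to bound $M=\|w\|_\infty$.

\smallskip
\textbf{Part (a).} Let $\kappa\le1/2$ be so small that $b=0$ in Lemma
\ref{g}. Constants $K$ depend only on $\Omega$ and $R_0$. By \eqref{G2} and
\eqref{L1},
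\begin{equation}\label{gam}
\int_0^{T^*}\hat\gamma^2\,dt\le K,\qquad
\int_0^{T^*}\gamma\,dt\le K\kappa^{-1/2}.
\end{equation}
Put $m=1+\hat M$ and $L=\log(e+\hat Y)$. Applying \eqref{Slog} to $\hat w$
gives
\begin{equation}\label{lip}
\|\nabla\hat u\|_\infty\le C\hat\gamma+C\kappa mL .
\end{equation}
Since $\sigma\le\kappa$ and $C\kappa\hat\gamma\le\kappa+C'\hat\gamma^2$,
inequalities \eqref{M} and \eqref{Y} become
\begin{align*}
m'+3\kappa m&\le4\kappa+C\hat\gamma^2+C_1\kappa^2Lm,\\
\hat Y'+3\kappa\hat Y&\le\|\nabla u\|_\infty\hat Y+\kappa+C\hat\gamma^2
+C_1\kappa^2\hat Y,
\end{align*}
with $C_1=C_1(\Omega)$.

Consider an interval $[0,\tau]$ on which $C_1\kappa L\le1$. There the last
term of each inequality is absorbed by the left side, and \eqref{gam} gives
\[
m(t)\le K,\qquad \hat Y(t)\le K\exp\int_0^t\|\nabla u\|_\infty\,ds .
\]
Take logarithms and use \eqref{lip} and \eqref{gam}:
\[
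L(t)\le K\kappa^{-1/2}+K\int_0^t\kappa e^{-\sigma s}L(s)\,ds .
\]
Since $\kappa/\sigma\le C$, Gronwall's inequality yields
$L\le K_1\kappa^{-1/2}$ on $[0,\tau]$. Here $K_1$ depends only on $\Omega$
and $R_0$, and we may take $K_1\ge\log(e+R_0)$.

Now require $C_1K_1\sqrt\kappa\le1/2$. Then $C_1\kappa L\le1/2$ at $t=0$ and
on every such interval. By continuity, $C_1\kappa L\le1$ on all of
$[0,T^*)$, and so $M\le K$ there.

\smallskip
\textbf{Part (b).} Fix $\kappa\in(0,1)$ and let $R\le1$. Put $h=Pw$ and
$a=4\kappa(1-\kappa)>0$. Using \eqref{omega} and $P\omega=0$, we rewrite the
equation for $w$ and its projection as
\begin{align*}
w_t+u\cdot\nabla w+aw&=2\kappa\curl g-4\kappa^2h,\\
h_t+4\kappa h&=-P(u\cdot\nabla w).
\end{align*}
The no-slip condition gives $|u|\le d\,\|\nabla u\|_\infty$. Hence Lemma
\ref{transport} and \eqref{Pgain} yield
\begin{align*}
\tfrac d{dt}\|w\|_{1,4}+a\|w\|_{1,4}
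&\le\|\nabla u\|_\infty\|w\|_{1,4}+C\gamma+4\kappa^2\|h\|_{1,4},\\
\tfrac d{dt}\|h\|_{1,4}+4\kappa\|h\|_{1,4}
&\le C\|\nabla u\|_\infty\|w\|_{1,4}.
\end{align*}
Add these and set $Z=\|w\|_{1,4}+\|h\|_{1,4}$. Since $4\kappa-4\kappa^2=a$,
and $\|\nabla u\|_\infty\le C(\gamma+Z)$ by \eqref{Sq}, we get
\[
Z'+aZ\le C_2Z^2+C\gamma(1+Z),\qquad Z(0)\le CR .
\]

Let $z_*=\min\{1,a/C_2\}$. On an interval $[0,\tau]$ where $Z\le z_*$, we
have $Z'\le C\gamma$ and $\|w\|_8\le C$. Then \eqref{G1}, Lemma \ref{energy}
and Gronwall's inequality give $G\le CR^2$, and \eqref{L1} gives
$Z\le C\kappa^{-1/2}R$. If $R$ is small in terms of $\Omega$ and $\kappa$,
both this bound and $Z(0)$ are at most $z_*/2$. By continuity, $Z\le z_*$ on
all of $[0,T^*)$. Thus $M\le CZ$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the
breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys.
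\textbf{94} (1984), 61--66.

\bibitem{DZ} B.-Q. Dong and Z. Zhang, \emph{Global regularity of the 2D
micropolar fluid flows with zero angular viscosity}, J. Differential
Equations \textbf{249} (2010), 200--213.

\bibitem{EM} T. M. Elgindi and N. Masmoudi, \emph{$L^\infty$ ill-posedness
for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal.
\textbf{235} (2020), 1979--2025.

\bibitem{Er} A. C. Eringen, \emph{Theory of micropolar fluids}, J. Math.
Mech. \textbf{16} (1966), 1--18.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of
the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer,
2011.

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Polyharmonic
Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{GS} Y. Giga and H. Sohr, \emph{Abstract $L^p$ estimates for the
Cauchy problem with applications to the Navier--Stokes equations in exterior
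domains}, J. Funct. Anal. \textbf{102} (1991), 72--94.

\bibitem{JLWY} Q. Jiu, J. Liu, J. Wu and H. Yu, \emph{On the initial- and
boundary-value problem for 2D micropolar equations with only angular velocity
dissipation}, Z. Angew. Math. Phys. \textbf{68} (2017), Paper 107.

\bibitem{Kr} Ju. P. Krasovski\u{\i}, \emph{Isolation of singularities of the
Green's function}, Math. USSR-Izv. \textbf{1} (1967), 935--966.

\bibitem{LM} J. Lequeurre and A. Munnier, \emph{Vorticity and stream function
formulations for the 2D Navier--Stokes equations in a bounded domain},
arXiv:1810.04222.

\bibitem{Li} E. Ligocka, \emph{The Sobolev spaces of harmonic functions},
Studia Math. \textbf{84} (1986), 79--87.

\bibitem{LLZ} F. Lin, S. Liu and J. Zhang, \emph{The combined limits of large
bulk viscosity and small angular viscosity for the 2D compressible micropolar
fluid equations}, arXiv:2609.15518.

\bibitem{LW} J. Liu and S. Wang, \emph{Initial-boundary value problem for 2D
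micropolar equations without angular viscosity}, arXiv:1705.05151; journal
version in Commun. Math. Sci. \textbf{16} (2018), 2147--2165.

\bibitem{Lu} G. {\L}ukaszewicz, \emph{Micropolar Fluids. Theory and
Applications}, Birkh\"auser, 1999.

\bibitem{WXL} S. Wang, W.-Q. Xu and J. Liu, \emph{Initial-boundary value
problem for 2D magneto-micropolar equations with zero angular viscosity},
arXiv:2006.05402.

\bibitem{WZ} Y. Wang and W. Zhang, \emph{Vanishing angular viscosity limit
for micropolar fluid model in $\R^2_+$: boundary layer and optimal
convergence rate}, arXiv:2508.18980.

\bibitem{Zh} Y. Zhao, \emph{Global well-posedness for 3D compressible and
incompressible micropolar fluids without angular viscosity in strip domains},
arXiv:2605.20753.

\end{thebibliography}

\end{document}
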